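\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{mainthm}{Theorem}
\newtheorem*{lem21}{Lemma 2.1}
\newtheorem*{thm22}{Theorem 2.2}
\newtheorem*{thm23}{Theorem 2.3}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\p}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\map}{\dashrightarrow}
\newcommand{\red}{\mathrm{red}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[Rationality in discriminant 14]{A short proof of the rationality of cubic fourfolds of discriminant 14}
\author{Claude}
\date{Autonomous unpublished manuscript}

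\begin{abstract}
We give a short proof of the theorem of Bolognesi, Russo and Staglian\`o that every smooth cubic fourfold in the divisor $\mathcal C_{14}$ is rational. The parity of one Chern number shows that a tangent line to a smooth cubic through a general point of $\p^5$ cannot be chosen rationally. It follows that the classical construction by secant lines survives any degeneration of a quartic scroll inside a smooth cubic. We use neither a classification of these degenerations nor the specialization theorem of Kontsevich and Tschinkel.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathcal C$ be the moduli space of smooth complex cubic hypersurfaces in $\p^5$. Among the divisors $\mathcal C_d\subset\mathcal C$ defined by Hassett in \cite{Has00}, the one with the longest history is $\mathcal C_{14}$. Its general member $X$ contains a smooth quartic rational normal scroll $T$. A general point of $\p^5$ lies on exactly one secant line to $T$, and a general secant line meets $X$ in one further point. This makes $X$ rational, as has been known since Morin and Fano, see \cite{Morin,Fano} and also \cite{BD}. Some members of $\mathcal C_{14}$, however, contain no smooth quartic scroll, by an observation of Tregub recalled in \cite[Remark 3.2]{BRS}. Bolognesi, Russo and Staglian\`o showed in \cite{BRS} that the conclusion nevertheless has no exceptions.

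\begin{mainthm}
Every smooth cubic fourfold in $\mathcal C_{14}$ is rational.
\end{mainthm}

We know three earlier ways of passing from the general member to all of them. The original one analyzes, case by case, the reducible and non-reduced limits of quartic scrolls in a smooth cubic, with the help of the theory of small schemes and their syzygies, see \cite[Theorems 2.9 and 3.4]{BRS}. Auel proved in \cite{Auel} that a member of $\mathcal C_{14}$ is Pfaffian or contains two disjoint planes, using lattice theory and the Brill--Noether theory of curves on K3 surfaces. Finally, one can apply the theorem of Kontsevich and Tschinkel that rationality specializes in smooth proper families, whose proof rests on resolution of singularities and weak factorization, see \cite{KT} and \cite{RS}.

Our proof needs none of these tools. When the scroll degenerates, the secant line through a general point has a well defined limit. Two accidents might spoil the construction: the two points on the scroll might come together, or the third point of intersection with $X$ might fall on one of them. In both cases the limit line would be tangent to $X$, so both are excluded by the next statement, whose proof takes a few lines.

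\begin{lem21}
Let $X\subset\p^5$ be a smooth cubic hypersurface and let $\lambda$ be a rational map assigning to a general $p\in\p^5$ a line $\lambda(p)$ through $p$. For general $p$, the line $\lambda(p)$ meets $X$ in exactly three points.
\end{lem21}

We apply it twice to surfaces with one apparent double point, or OADP surfaces (the definitions are in Section \ref{prel}).

\begin{thm22}
If a limit $T_0$ of OADP surfaces is a subscheme of a smooth cubic hypersurface in $\p^5$, then $(T_0)_{\red}$ is an OADP surface.
\end{thm22}

\begin{thm23}
A smooth cubic hypersurface in $\p^5$ containing an OADP surface, possibly singular or reducible, is rational.
\end{thm23}

The plan of degenerating the scroll, and the idea of following its secant line through a fixed general point, come from \cite{BRS}. The principle behind Theorem \ref{rational} is classical and is also used there. Its delicate point is that the secant line through a general point \emph{of $X$} must not lie in $X$. This is the transversality hypothesis of \cite[Theorem 1]{RS}, where special cubics are reached through \cite{KT}.

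The work closest to ours in method is the recent preprint \cite{Singh} of Singh on unirational parametrizations of odd degree. He shows that a divisor in the Fano variety of lines sweeps out $X$ with even degree, using the Abel--Jacobi isomorphism of \cite{BD} over $\mathbb Z$. The transversality needed in Theorem \ref{rational} also follows from the case $r=1$ of his Proposition 3.1. Lemma \ref{parity} is a different parity statement: it concerns tangent lines, requires nothing about the Fano variety, and also controls the degeneration. Related divisibility results for the generic member of a linear system of forms were proved by Colliot-Th\'el\`ene and Levine in \cite{CTL}.

\subsection*{Description of the contents}
Section \ref{prel} contains the definitions and the classical description of the general member of $\mathcal C_{14}$, which is the only fact about cubic fourfolds that we assume. Section \ref{secants} proves the three statements above. In Section \ref{final} we deduce the Theorem and comment on the scope of the argument.

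\section{Preliminary results}\label{prel}

We work over $\mathbb C$, and \emph{general} means belonging to a suitable dense Zariski open set. We write $\G$ for the Grassmannian of lines in $\p^5$, $\langle Z\rangle$ for the linear span of a subscheme $Z$, and $\mathbb T_xY$ for the embedded projective tangent space of $Y$ at $x$.

We use two standard facts freely. First, a dominant and generically injective morphism of irreducible varieties is birational. In particular, a map on a dense open subset of $\p^5$ whose graph is constructible defines a rational map. Second, a rational map from a smooth variety to a projective variety is regular outside a closed set of codimension at least two. In particular, a projective birational morphism from an irreducible variety onto a smooth one is an isomorphism over the complement of such a set.

\subsection{Surfaces with one apparent double point and their limits}

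\begin{defin}
Let $S\subset\p^5$ be a reduced closed subscheme of pure dimension two. We call $S$ an \emph{OADP surface} if, for general $p\in\p^5$, there is exactly one unordered pair $\{a,b\}$ of distinct points of $S$ such that $p\in\langle a,b\rangle$.
\end{defin}

\begin{defin}\label{deflimit}
A closed subscheme $T_0\subset\p^5$ is a \emph{limit of OADP surfaces} if there are a smooth irreducible pointed curve $(C,0)$ and a closed subscheme $\mathcal T\subset C\times\p^5$, flat over $C$, whose fiber over $0$ is $T_0$ and whose fibers $T_t$, $t\neq0$, are irreducible OADP surfaces.
\end{defin}

The following example is classical.

\begin{ex}\label{scroll}
\emph{A smooth quartic rational normal scroll is an OADP surface.} Let $V$ be the space of binary linear forms. Up to projective equivalence there are two such scrolls, $S(2,2)$ and $S(1,3)$, with affine cones
\[
\{(\alpha l^2,\beta l^2)\}\subset \Sym^2V\oplus\Sym^2V,
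\qquad
\{(\alpha l,\beta l^3)\}\subset V\oplus\Sym^3V,
\]
where $l\in V$ and $\alpha,\beta\in\mathbb C$. We must see that a general vector $(f,g)$ is a sum of two vectors of the cone in exactly one way, up to order. In the first case the two squares involved must span $\mathbb Cf+\mathbb Cg$. This pencil contains exactly two squares up to scalars, and they form a basis of it. In the second case $g$ is a sum of two cubes $l_1^3+l_2^3$ in exactly one way, by Sylvester's theorem, and $f$ has a unique expression in the basis $l_1,l_2$.
\end{ex}

\subsection{The general member of \texorpdfstring{$\mathcal C_{14}$}{C14}}

Let $h$ be the hyperplane class of a smooth cubic fourfold $X$. By definition, $[X]\in\mathcal C_{14}$ if $H^4(X,\mathbb Z)\cap H^{2,2}(X)$ has a saturated sublattice of rank two and discriminant $14$ containing $h^2$. Equivalently, it contains a class $\tau$ with $\tau\cdot h^2=4$ and $\tau^2=10$.

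\begin{thm}[Fano, Hassett]\label{dense}
The locus $\mathcal C_{14}$ is an irreducible divisor in $\mathcal C$, and the cubics containing a smooth quartic rational normal scroll form a dense subset of it.
\end{thm}

See \cite{Fano} and \cite[Theorem 1.0.1 and \S4.1]{Has00}, or the account in \cite[\S\S1.4, 2.2, 2.3]{Has16}.

\section{Secant lines and smooth cubic hypersurfaces}\label{secants}

\subsection{Tangent lines cannot be chosen rationally}

\begin{lema}\label{parity}
Let $X\subset\p^5$ be a smooth cubic hypersurface and let $\lambda:\p^5\map\G$ be a rational map such that $p\in\lambda(p)$ wherever $\lambda$ is defined. For general $p$, the scheme $\lambda(p)\cap X$ consists of three distinct reduced points.
\end{lema}

\begin{proof}
Let $F$ be an equation of $X$, and let $U$ be the set of points of $\p^5\setminus X$ where $\lambda$ is defined. For $p\in U$ the scheme $\lambda(p)\cap X$ is a divisor of degree three on $\lambda(p)$. Being reduced is an open condition on $p$, so we suppose by contradiction that it is never reduced. Having degree three, it then has \emph{exactly one} multiple point $z(p)$. The graph of $z$ is the closed subset of $U\times X$ defined by $x\in\lambda(p)\subset\mathbb T_xX$, so $z$ defines a rational map $\p^5\map X$.

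Let $Y\subset\p^5\times X$ be the closure of the graph of this rational map. It is an irreducible projective fivefold mapping birationally onto $\p^5$. Every $(p,x)\in Y$ satisfies $p\in\mathbb T_xX$, that is $\sum_ip_i\,\partial_iF(x)=0$. We thus have a complex
\[
\cO_Y(-1,0)\xrightarrow{\ (p_i)\ }\cO_Y^{\oplus6}\xrightarrow{\ (\partial_iF(x))\ }\cO_Y(0,2).
\]
The first map is injective at every point. The second is surjective at every point, because $X$ is smooth. Hence the middle cohomology $E$ is a vector bundle of rank four.

Put $u=c_1(\cO_Y(1,0))$ and $v=c_1(\cO_Y(0,1))$. The Whitney formula gives $c(E)=(1-u)^{-1}(1+2v)^{-1}$, and $c_5(E)=0$ since $E$ has rank four. Neither statement requires $Y$ to be smooth, see \cite[Theorem 3.2]{Fulton}. Therefore
\[
0=\int_Yc_5(E)=\sum_{i=0}^5(-2)^i\int_Yu^{5-i}v^i\equiv\int_Yu^5=1\pmod 2,
\]
a contradiction.
\end{proof}

\subsection{Limits of OADP surfaces inside a smooth cubic}

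\begin{thm}\label{limit}
If a limit $T_0$ of OADP surfaces is a subscheme of a smooth cubic hypersurface $X\subset\p^5$, then $S=(T_0)_{\red}$ is an OADP surface.
\end{thm}

\begin{proof}
We construct the limit of the pair of points collinear with a general $p$ (Step 1), and then show that it is still a pair of distinct points (Step 2).

\smallskip
\textbf{Step 1.} Let $\mathcal T\to C$ be as in Definition \ref{deflimit}, and let $\mathcal P$ be the complement of the diagonal in $\mathcal T\times_C\mathcal T$. Both $\mathcal T\to C$ and $\mathcal P\to C$ are flat, hence open, and have irreducible fibers over $C\setminus0$. So $\mathcal T$ and $\mathcal P$ are irreducible, of dimensions three and five. In particular $S$ has pure dimension two.

Let $\mathcal Z\subset C\times\Hilb^2(\p^5)$ be the closure of the image of $\mathcal P$ under the map $(t,a,b)\mapsto(t,\{a,b\})$. It is an irreducible variety of dimension five, and for every $t\in C$, including $t=0$:
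\begin{enumerate}
\item[a)] if $a,b$ are distinct points of $T_t$, then $(t,\{a,b\})\in\mathcal Z$;
\item[b)] if $(t,Z)\in\mathcal Z$, then $Z$ is a subscheme of $T_t$, since this is a closed condition.
\end{enumerate}
A subscheme of length two spans a line, so
\[
\Gamma=\{(t,Z,p)\;:\;(t,Z)\in\mathcal Z,\ p\in\langle Z\rangle\}
\]
is a $\p^1$-bundle over $\mathcal Z$, irreducible of dimension six. Consider the projective morphism $\pi:\Gamma\to C\times\p^5$ forgetting $Z$. The triples with $Z$ non-reduced form a proper closed subset of $\Gamma$, which cannot dominate $C\times\p^5$. Hence the fiber over a general $(t,p)$ is the set of pairs of distinct points of $T_t$ collinear with $p$. It has one element, because $T_t$ is an OADP surface for all $t\ne0$. Thus $\pi$ is birational.

It follows that $\pi$ is an isomorphism over the complement of a closed set of codimension at least two. Such a set does not contain the divisor $\{0\}\times\p^5$. So, for general $p\in\p^5$, there is a unique $Z_p$ with
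\[
(0,Z_p)\in\mathcal Z\quad\text{and}\quad p\in\langle Z_p\rangle,
\]
and $p\mapsto\langle Z_p\rangle$ is a rational map $\p^5\map\G$.

\smallskip
\textbf{Step 2.} By Lemma \ref{parity}, the scheme $\langle Z_p\rangle\cap X$ is finite and reduced for general $p$. By b) we have inclusions of schemes
\[
Z_p\subset\langle Z_p\rangle\cap T_0\subset\langle Z_p\rangle\cap X.
\]
Hence $Z_p$ is a pair of distinct points of $S$ collinear with $p$. By a) and the uniqueness of $Z_p$, there is no other such pair.
\end{proof}

\subsection{Rationality of a smooth cubic through an OADP surface}

\begin{thm}\label{rational}
A smooth cubic hypersurface $X\subset\p^5$ containing an OADP surface $S$ is rational.
\end{thm}

\begin{proof}
Sending a general point to the secant line through it defines a rational map $\lambda:\p^5\map\G$. Its domain of definition $D$ has complement of codimension at least two, so $D$ meets $X$. Let $U\subset D$ be a dense open set such that each $p\in U$ is collinear with exactly one pair $\{a,b\}$ of distinct points of $S$, and $\lambda(p)=\langle a,b\rangle$. The variety $B=\overline{\lambda(D)}=\overline{\lambda(U)}$ is irreducible, and $\dim B\le\dim(S\times S)=4$.

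We show that $\lambda$ is injective on a dense open subset of $X$ (Step 1) and on a dense open subset of a hyperplane (Step 2). Both fourfolds are then birational to $B$, which proves the theorem.

\smallskip
\textbf{Step 1.} The set
\[
W=\{(a,b,q)\;:\;a,b\in S_{\reg},\ a\neq b,\ q\in\langle a,b\rangle\setminus\{a,b\}\}
\]
is smooth of pure dimension five. Let $\sigma:W\to\p^5$ be the projection to $q$. It is induced by the addition of two vectors of the affine cone over $S$, and the differential of this addition has as image the sum of the two tangent spaces to the cone. So $\sigma$ is \'etale at $(a,b,q)$ if and only if $\mathbb T_aS$ and $\mathbb T_bS$ span $\p^5$ (this is Terracini's Lemma).

Let $W'\subset W$ be the open set where these two planes span $\p^5$ and where $\langle a,b\rangle$ meets $X$ in exactly three points. It is not empty. Indeed, let $p\in U$ be general and let $\{a,b\}$ be its pair. Then $a,b\in S_{\reg}$, because the lines joining a singular point of $S$ to another point of $S$ sweep out a set of dimension at most four. The map $\sigma$ is \'etale at $(a,b,p)$ by generic smoothness. Finally, $\langle a,b\rangle\cap X$ consists of three distinct points $a,b,c$ by Lemma \ref{parity}.

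The conditions defining $W'$ do not involve $q$, so $(a,b,c)\in W'$ as well. Thus $\sigma(W')$ meets $X$. Since $\sigma|_{W'}$ is \'etale, it is an open map, and
\[
X^\circ=(X\cap\sigma(W')\cap D)\setminus S
\]
is a dense open subset of $X$.

The equality $\lambda(q)=\langle a,b\rangle$ holds on $W'\cap\sigma^{-1}(U)$, which is dense in $W'$ because $\sigma|_{W'}$ is open. By continuity it holds on $W'\cap\sigma^{-1}(D)$. Now let $x\in X^\circ$ and choose $(a,b,x)\in W'$. Then $\lambda(x)\cap X=\{a,b,x\}$, so $x$ is the only point of $\lambda(x)\cap X$ outside $S$. Hence $\lambda$ is injective on $X^\circ$.

\smallskip
\textbf{Step 2.} Choose $p\in D$ and a hyperplane $H$ through $p$ not containing $\lambda(p)$. The open subset $\{q\in H\cap D:\lambda(q)\not\subset H\}$ of $H$ is not empty. On it $\lambda$ is injective, since $\lambda(q)\cap H=\{q\}$.
\end{proof}

\section{Rationality of the cubics in \texorpdfstring{$\mathcal C_{14}$}{C14}}\label{final}

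\begin{thm}\label{main}
Every smooth cubic fourfold in $\mathcal C_{14}$ contains an OADP surface and is rational.
\end{thm}

\begin{proof}
The smooth quartic rational normal scrolls form two $\PGL_6$-orbits in the Hilbert scheme of $\p^5$. The closure $\mathcal H$ of their union is projective. Each point of $\mathcal H$ lies on an irreducible curve whose general point is in one of the orbits. Pulling back the universal family to a suitable open subset of the normalization of this curve, we see from Example \ref{scroll} that every member of $\mathcal H$ is a limit of OADP surfaces.

The pairs $([T],[X])$ such that $T$ is a subscheme of $X$ form a closed subset of $\mathcal H\times|\cO_{\p^5}(3)|$. Its image in $|\cO_{\p^5}(3)|$ is closed and $\PGL_6$-invariant, so the smooth cubics in this image define a closed subset of $\mathcal C$. By Theorem \ref{dense}, this closed subset contains $\mathcal C_{14}$.

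Thus every $X$ with $[X]\in\mathcal C_{14}$ contains, as a subscheme, a limit $T_0$ of OADP surfaces. By Theorem \ref{limit}, $(T_0)_{\red}$ is an OADP surface. By Theorem \ref{rational}, $X$ is rational.
\end{proof}

\begin{rmk}
The birational map has the same description for all members of $\mathcal C_{14}$. It sends a general $x\in X$ to the point where the secant line to $(T_0)_{\red}$ through $x$ meets a fixed general hyperplane.
\end{rmk}

\begin{rmk}
The smoothness of $X$ cannot be dropped from Theorem \ref{limit}. The cone over a rational normal quartic curve is a limit of smooth quartic scrolls and lies on singular cubics, but its secant lines sweep out only a hypersurface. In this case $Z_p$ is the tangent vector at the vertex pointing towards $p$. Lemma \ref{parity} excludes all such behavior at once. It does not give the finer description of the limits as small schemes found in \cite{BRS}, which is not needed for rationality.
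\end{rmk}

\begin{rmk}
Section \ref{secants} uses no property of quartic scrolls. One may equally prove Theorem \ref{main} with smooth quintic del Pezzo surfaces. These are OADP surfaces, see \cite[\S1.5]{Has16}, and the cubics containing one are dense in $\mathcal C_{14}$ by \cite[Proposition 9.2]{Bea} and the irreducibility of $\mathcal C_{14}$.

The dimension plays no role either. For varieties of dimension $n\geq1$ in $\p^{2n+1}$, the bundle $E$ of Lemma \ref{parity} has rank $2n$, one uses $c_{2n+1}(E)=0$, and the other proofs are unchanged. Hence a smooth cubic hypersurface in $\p^{2n+1}$ containing a flat limit of irreducible $n$-dimensional varieties with one apparent double point is rational.
\end{rmk}

\end{document}
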